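\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Cp{\mathbb{C}_p}
\def\E{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\fj{\mathfrak{j}}
\def\fu{\mathfrak{u}}
\def\Gr{\mathrm{Gr}}
\def\Sht{\mathrm{Sht}}
\def\Hom{\mathrm{Hom}}
\def\BdR{B_{\mathrm{dR}}}
\def\BpdR{B_{\mathrm{dR}}^+}

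\begin{document}

\title[Reduction theory for the admissible locus]{Reduction theory for the admissible locus in the $\BpdR$-affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Minkowski--Siegel reduction for moduli spaces of local shtukas, for basic $b$ and arbitrary $\mu$. Call a period matrix reduced if its height is minimal in its isogeny class. We show that the elementary divisors of the reduced period matrices fill out, up to bounded error, an explicit face of the Weyl chamber. This face is the smallest one containing the Harder-Narasimhan vectors of the bundles attached to weakly admissible points. For minuscule $\mu$, deciding when it is a point recovers the conjecture of Chen-Fargues-Shen on quasi-compact fundamental domains, proved by Mieda and by Shram.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a finite extension of $\Q_p$, $G$ a connected reductive group over $F$, $\mu$ a geometric cocharacter and $b\in G(\breve F)$ a basic element. The Schubert variety $\Gr_{\leq\mu}$ in the $\BpdR$-affine Grassmannian has two open subspaces
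\[
\Gr_{\leq\mu}^a\subset \Gr_{\leq\mu}^{wa}\subset \Gr_{\leq\mu},
\]
both stable under the $\sigma$-centralizer $J_b(F)$. The \emph{admissible locus} $\Gr^a_{\leq\mu}$ is the open Newton stratum. The \emph{weakly admissible locus} $\Gr^{wa}_{\leq\mu}$ is the open stratum of the weak Harder-Narasimhan stratification, due to Nguyen-Viehmann (\cite{NV}) and Shen (\cite{Sh}), and to Chen-Tong (\cite{CT}) for arbitrary $b$. For minuscule $\mu$ these are the period domains of Rapoport-Zink (\cite{RZ}).

A first question about a group acting on a period domain is what the quotient looks like at infinity. For arithmetic groups the answer is reduction theory (\cite{BHC}): the quotient is rarely compact, and its non-compact directions form a simplicial cone. In the $p$-adic setting, Fargues (\cite{Far}) built fundamental domains from Harder-Narasimhan filtrations of finite flat group schemes. For minuscule $\mu$, Chen-Fargues-Shen showed that the two loci agree exactly in the fully Hodge-Newton decomposable case, and conjectured that this is also exactly the case in which the admissible locus has a quasi-compact fundamental domain (\cite[Theorem 6.1, Conjecture 7.2]{CFS}). The conjecture was recently proved by Mieda (\cite{Mi}) and by Shram (\cite{Shr}), who also allows non-basic $b$. But the fully Hodge-Newton decomposable data form a short list (\cite{GHN}). For all other minuscule data, these results say that the quotient is not quasi-compact, and do not describe its non-compact directions.

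In this paper we determine these directions, for every basic $b$ and every $\mu$. We may assume that $G$ is adjoint and quasi-split (\S~\ref{sec:notation}). Let $b'$ be basic with $\kappa(b')=\kappa(b)-\mu^\sharp$. The moduli space $\Sht_{\leq\mu}$ of local shtukas at infinite level is a $J_{b'}(F)$-torsor over $\Gr^a_{\leq\mu}$. Its points are \emph{period matrices} $z$, with entries in Fontaine's ring $B_e$. The elementary divisors of $z$ for a Gauss norm give a vector
\[
c(z)\in X_*(A)_\R,
\]
dominant up to bounded error, where $A\subset G$ is a maximal split torus. The \emph{height} of $z$ is $h(z)=\langle\rho,c(z)\rangle$. We call $z$ \emph{reduced} if it minimizes $h$ on its orbit under $J_b(F)\times J_{b'}(F)$. Every orbit has a reduced point.

For a relative simple root $\alpha$, let $\omega_\alpha$ and $\omega_\alpha^\vee$ be the sums of the absolute fundamental weights and coweights lying over $\alpha$. Let $\epsilon_\alpha\in(0,1]$ be congruent to $\langle\omega_\alpha,\kappa(b)\rangle$ modulo $\Z$, and put
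\[
I=\{\alpha\mid \langle\omega_\alpha,\mu\rangle>\epsilon_\alpha\},\qquad
\cC=\sum_{\alpha\in I}\R_{\geq0}\,\omega_\alpha^\vee .
\]
If $b'=1$, the condition reads $\langle\omega_\alpha,\mu\rangle>1$. So $I$ is the set of roots at which $\mu$ fails to be minute in the sense of \cite{GHN}.

\begin{itheorem}[Proposition \ref{prop:northcott}, Theorems \ref{thm:upper} and \ref{thm:lower}]
There is a constant $R$ with the following properties.
\begin{enumerate}
\item A subset of $|\Sht_{\leq\mu}|$ has bounded height if and only if it is contained in a quasi-compact subset.
\item If $z$ is reduced, then $c(z)$ lies within distance $R$ of $\cC$.
\item Every point of $\cC$ lies within distance $R$ of $c(z)$ for some reduced $z$, which can be chosen of type exactly $\mu$.
\end{enumerate}
\end{itheorem}

Thus $J_b(F)\backslash\Gr^a_{\leq\mu}$ maps to $\cC$, with image meeting every ball of a fixed radius, and a sequence goes to infinity exactly when its image does (Corollary \ref{cor:quotient}). The number $|I|$ plays the role of the $\Q$-rank. For example, it is $g-2$ for the basic Siegel period domain of genus $g\geq 2$. The cone can also be read off from the way the Newton stratification meets the open weak Harder-Narasimhan stratum.

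\begin{itheorem}[Theorem \ref{thm:wa}]
The cone $\cC$ is the smallest face of the dominant chamber which contains the Harder-Narasimhan vector of the $G$-bundle $\E_{b,x}$ for every $x\in\Gr^{wa}_{\leq\mu}$.
\end{itheorem}

For minuscule $\mu$, the Newton strata meeting the weakly admissible locus were determined by Viehmann (\cite[Theorem 1.3]{Vi}). The point of the second theorem is that these strata govern the geometry at infinity of the admissible locus. We do not treat non-basic $b$, and the constant $R$ is not made effective.

Let us explain the proof of the first theorem. Minimizing a norm on an orbit is the idea of Kempf-Ness (\cite{KN}), which Shram applies to the weakly admissible locus. We apply it to the period matrix. If $\langle\alpha,c(z_n)\rangle\to\infty$, then the $z_n$ converge to a point in the boundary of the wonderful compactification (\cite{DCP}), defined over the function field of the Fargues-Fontaine curve. Such a point gives parabolic reductions of $\E_b$ and $\E_{b'}$ whose degrees are constrained by $\mu$. For $\alpha\notin I$, one of the two reductions must be defined over $F$, and then the height can be lowered. This proves (2). For (3) we construct a boundary point involving all the roots of $I$ at once, deform it into general position with respect to all $F$-rational subspaces, and smooth it by gluing at two auxiliary points of the curve. The $|I|$ gluing parameters are independent, and their valuations sweep out $\cC$.

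Section 1 collects what we need on $G$-bundles and Gauss norms. Section 2 defines the height and proves (1) and (2). In Section 3 we construct parabolic reductions in general position, and in Section 4 we glue them and prove (3). Section 5 contains the comparison with weak admissibility and some examples.

\section{Preliminaries on $G$-bundles and period matrices}

\subsection{Notation}\label{sec:notation}
Let $\pi$ be a uniformizer of $F$, $q$ the cardinality of the residue field, $\Gamma=\mathrm{Gal}(\bar F/F)$, and $\Cp$ the completion of $\bar F$. All diamonds are taken over $\Cp$. The letter $C$ denotes a complete algebraically closed extension of $\Cp$. \emph{Constants, including those implicit in $O(1)$, do not depend on $C$.}

Passing to the adjoint group does not change $\Gr_{\leq\mu}$ and its two open loci, and the image of $J_b(F)$ in $J_b^{ad}(F)$ has finite index. An adjoint group is the twist of its quasi-split inner form by a basic element, and twisting does not change these spaces either (cf. \cite[\S~3.2]{Vi}, \cite[\S~4.1, 4.2]{CT}). So we assume that $G$ is \emph{adjoint and quasi-split}. We do not require $[b]\in B(G,\mu)$. Write $J=J_b$ and $J'=J_{b'}$.

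Fix $A\subset T$ and a Borel subgroup over $F$ containing the maximal torus $T$, and take $\mu$ dominant. Let $\Delta_0$ be the set of $\Gamma$-orbits of absolute simple roots. We identify an orbit $\alpha$ with the common restriction of its elements to $A$. The coweights $\omega_\alpha^\vee$ form the basis of $X_*(A)$ dual to $\Delta_0$, and $\rho=\sum_\alpha\omega_\alpha$. Each $\omega_\alpha$ induces a map $\pi_1(G)_\Gamma\to\Q/\Z$, which gives a meaning to $\epsilon_\alpha$. Put $m_\alpha=\langle\omega_\alpha,\mu\rangle$.

For $S\subset\Delta_0$, let $P_S=M_SU_S$ be the standard parabolic subgroup whose Levi has simple roots $\Delta_0\setminus S$, and let $P_S^-=M_SU_S^-$ be its opposite. Fix $N\geq1$ such that $N$ times each fundamental weight is in $X^*(T)$. Let $V_\alpha$ and $V_\rho$ be the absolutely irreducible $F$-representations of highest weights $N\omega_\alpha$ and $N\rho$.

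\subsection{$G$-bundles}
Let $X$ be the schematic Fargues-Fontaine curve attached to $F$ and $C^\flat$, with its point $\infty$ and its function field $K$. The complement of a closed point is affine, and $B_e=\cO(X\setminus\{\infty\})$. For a closed point $y$, we write $B_y^+\subset B_y$ for the completed local ring and its fraction field. We use freely the classification of vector bundles on $X$ and the description of their cohomology (\cite[\S~8.2]{FF}).

Let $H$ be a reductive group over $F$. An $H$-bundle $\E$ has a first Chern class $c_1(\E)\in\pi_1(H)_\Gamma$, with $c_1(\E_b)=-\kappa(b)$ and $\deg\chi_*\E=\langle\chi,c_1(\E)\rangle$ for $F$-rational characters $\chi$. The class $c_1$ identifies the set of semistable $H$-bundles with $\pi_1(H)_\Gamma$ (\cite{Far20}). If $\E$ has a parabolic reduction with Levi quotient an $M$-bundle $\cM$, then $c_1(\cM)$ maps to $c_1(\E)$. The image of $c_1(\cM)$ in $\pi_1(M)_{\Gamma,\Q}=X_*(Z_M)^\Gamma_\Q$ is the \emph{slope vector} of $\cM$.

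A modification $f:\E'\dashrightarrow\E$ at $\infty$ has \emph{type} $\mu$ if in local trivializations it lies in $H(\BpdR)\mu(\xi)^{-1}H(\BpdR)$, with $\xi$ a uniformizer. Then $c_1(\E')=c_1(\E)+\mu^\sharp$. In an irreducible representation of highest weight $\chi$, the pole of $f$ has order $\langle\chi,\mu\rangle$. We need the following special cases of known results.

\begin{theorem}[{\cite[Theorem 1.2 and \S~3.1]{Vi}}]\label{thm:Vi}
Let $H$ be quasi-split. After enlarging $C$ if necessary, the following hold.
\begin{enumerate}
\item Let $Q\subset H$ be a standard parabolic with Levi $L$. Let $\E_L$ be a semistable $L$-bundle whose slope vector is negative on all roots of the unipotent radical of $Q$. Then the semistable $H$-bundle whose first Chern class is the image of $c_1(\E_L)$ has a reduction to $Q$ with Levi quotient $\E_L$.
\item For every semistable $H$-bundle $\E$ and every $\mu$, there is a modification $\E'\dashrightarrow\E$ of type $\mu$ with $\E'$ semistable.
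\end{enumerate}
\end{theorem}

\subsection{Period matrices}
As $G$ is adjoint and $b$ is basic, $\nu_b=0$. So for every representation $V$ we have
\[
\E_b(V)=V_b\otimes_F\cO_X,\qquad V_b=(V\otimes_F\breve F)^{b\sigma}.
\]
The functor $V\mapsto V_b$ is a fiber functor with automorphism group $J$. Let $Z$ be the affine $F$-scheme of tensor isomorphisms from $V\mapsto V_{b'}$ to $V\mapsto V_b$. It is a $(J,J')$-bitorsor. The diamond $\Sht_{\leq\mu}$ classifies modifications $\E_{b'}\dashrightarrow\E_b$ of type $\leq\mu$ (\cite[Lecture 23]{SW}), so
\[
\Sht_{\leq\mu}(C)=\{z\in Z(B_e)\mid z\text{ has type }\leq\mu\text{ at }\infty\}.
\]
We call these $z$ \emph{period matrices}, and write $V(z)\in\Hom_F(V_{b'},V_b)\otimes_FB_e$. The period map $\Sht_{\leq\mu}\to\Gr^a_{\leq\mu}$ is a $J(F)$-equivariant $J'(F)$-torsor. In particular it is open and surjective.

\subsection{Gauss norms}
Let $B$ be the ring of functions on the covering $\mathcal Y$ of the adic curve. It is complete for the multiplicative norms
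\[
\Big|\sum_{i\gg-\infty}[x_i]\pi^i\Big|_s=\max_i|x_i|^sq^{-i},\qquad s>0.
\]
We have $|\varphi g|_s=|g|_{qs}$, and $\log|g|_s$ is convex in $s$ (\cite[Chapitre 1]{FF}). Put $|\cdot|=|\cdot|_1$. Fix $t\in B^{\varphi=\pi}$ with divisor $\infty$, defined over $\Cp^\flat$. Then $H^0(X,\cO(m\infty))=t^{-m}B^{\varphi=\pi^m}$, and $|\cdot|$ gives an absolute value on $K$.

Recall that $x\mapsto\mathbf L(x)=\sum_{k\in\Z}[x^{q^{-k}}]\pi^k$ is a bijection from $\mathfrak m_{C^\flat}$ to $B^{\varphi=\pi}$, and that for $m\geq1$ each element of $B^{\varphi=\pi^m}$ is a product of $m$ elements of $B^{\varphi=\pi}$ (\cite[\S~4.2, Th\'eor\`eme 6.2.1]{FF}). The number $|\mathbf L(x)|=\max_k|x|^{q^{-k}}q^{-k}$ is a function of $|x|$, and this function is a homeomorphism $[0,1)\to[0,\infty)$.

\begin{lemma}\label{lem:gauss}
Let $m\geq1$.
\begin{enumerate}
\item If $g\in B$ and $\varphi^fg=\pi^{mf}g$ for some $f\geq1$, then $|g|_s$ is non-increasing in $s$. The space $B^{\varphi=\pi^m}$ is complete for $|\cdot|$.
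\item For each $r$ there is $r'<1$ such that every $g\in B^{\varphi=\pi^m}$ with $|g|\leq r$ has the form $\mathbf L(x_1)\cdots\mathbf L(x_m)$ with all $|x_i|\leq r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|g|_{q^fs}=q^{-mf}|g|_s$. With convexity this gives monotonicity. For $f=1$ it follows that all the norms $|\cdot|_s$ are equivalent on the closed subspace $B^{\varphi=\pi^m}$.

(2) Move powers of $\pi$ between the factors until $q^{-1}<|\mathbf L(x_i)|\leq1$ for $i\geq2$. Then $|\mathbf L(x_1)|\leq q^mr$.
\end{proof}

The next lemma is an instance of the usual technique of products of points.

\begin{lemma}\label{lem:limit}
Let $(C_n)$ be a sequence of fields as above and $\mathcal U$ a non-principal ultrafilter. Let $\mathbb B$ be the $F$-algebra of sequences $g_n\in B_e(C_n)$ with bounded pole order and bounded $|g_n|$. There are a field $C$ and an $F$-algebra homomorphism $\lim:\mathbb B\to B_e(C)$ such that $|\lim g_n|=\lim_{\mathcal U}|g_n|$. If all $g_n$ have pole order $\leq m$, so does $\lim g_n$.
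\end{lemma}

\begin{proof}
Let $D$ be the perfectoid $\Cp^\flat$-algebra of bounded sequences in $\prod C_n^\flat$. Let $C^\flat$ be a completed algebraic closure of its residue field at the seminorm $\lim_{\mathcal U}|x_n|$. The map $B_D\to\prod_nB_{C_n^\flat}$ is injective, because each Gauss norm on $B_D$ is the supremum of the Gauss norms of the components. Let $(g_n)\in\mathbb B$ have pole order $\leq m$, with $m\geq1$. By Lemma \ref{lem:gauss}(2), the sequence $(t^mg_n)$ comes from an element $g=\mathbf L(x_1)\cdots\mathbf L(x_m)$ of $B_D^{\varphi=\pi^m}$, with $x_i\in D$ topologically nilpotent. Define $\lim g_n$ to be the image of $t^{-m}g$ in $B_e(C)$. By injectivity, this is independent of the choices and is a homomorphism. The formula for the norm follows from the one for $|\mathbf L(x)|$. Sequences of pole order $0$ are bounded sequences in $F$, and by that formula their image is their limit in $F$.
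\end{proof}

\section{Heights of period matrices}

In this section we attach elementary divisors and a height to a period matrix. We then show that the reduced period matrices stay near the cone $\cC$.

\subsection{Elementary divisors}
For each representation $V$, fix $F$-bases of $V_b$ and $V_{b'}$. For a vector or a matrix with entries in $K$, let $\|\cdot\|$ be the maximum of the absolute values of the entries.

\begin{definition}
For a period matrix $z$, define $c(z)\in X_*(A)_\R$ and the \emph{height} $h(z)$ by
\[
\langle N\omega_\alpha,c(z)\rangle=\log_q\|V_\alpha(z)\|\quad(\alpha\in\Delta_0),\qquad h(z)=\langle\rho,c(z)\rangle.
\]
We say that $z$ is \emph{reduced} if $h(jzj')\geq h(z)$ for all $j\in J(F)$ and $j'\in J'(F)$.
\end{definition}

These notions are insensitive to extension of $C$, so they make sense for points of $|\Sht_{\leq\mu}|$. A change of bases changes $c$ by $O(1)$.

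\begin{lemma}\label{lem:cartan}
The vector $c(z)$ lies within bounded distance of the dominant chamber. For each representation $V\neq0$ of $G$ over $F$,
\[
\log_q\|V(z)\|=\max_\chi\,\langle\chi,c(z)\rangle+O(1),
\]
where $\chi$ runs through the weights of $V$.
\end{lemma}

\begin{proof}
Let $F_1/F$ be a finite Galois extension which splits $T$ and over which both fiber functors are trivial. Identify $Z_{F_1}$ with $G_{F_1}$ and fix a Chevalley model. Let $F_0\subset F_1$ be the maximal unramified subextension, of degree $f$. The ring $B\otimes_{F_0}F_1$ is the ring $B$ attached to $F_1$. Its Gauss norm extends $|\cdot|$, and is equivalent to the maximum norm for a basis of $F_1/F_0$. Let $K_1$ be its fraction field. By the Cartan decomposition, $z\in G(\cO_{K_1})\tau G(\cO_{K_1})$ with $\tau\in T(K_1)$, where the vector $\tilde c(z)\in X_*(T)_\R$ defined by $\langle\chi,\tilde c(z)\rangle=\log_q|\chi(\tau)|$ is dominant. The lemma holds with $\tilde c$ in place of $c$. In particular $c(z)$ is the Galois average of $\tilde c(z)$, up to $O(1)$. It remains to show that $\tilde c(z)$ is $\Gamma$-invariant up to $O(1)$.

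We claim that on $B^{\varphi=\pi^m}\otimes_FF_1$, the norm induced from $K_1$ is equivalent to the maximum norm for a basis of $F_1/F$. We may assume $F_1=F_0$, with basis $e_1,\dots,e_f$. Let $g=\sum e_ig_i$ with $g_i\in B^{\varphi=\pi^m}$. For $0\leq k<f$, Lemma \ref{lem:gauss}(1) gives
\[
\Big|\sum_i\sigma^k(e_i)g_i\Big|=q^{mk}|\varphi^kg|=q^{mk}|g|_{q^k}\leq q^{mk}|g|.
\]
The matrix $(\sigma^k(e_i))$ is invertible, and the claim follows.

Hence $\mathrm{Gal}(F_1/F)$ acts on $t^{-m}B^{\varphi=\pi^m}\otimes_FF_1$ by operators of bounded norm. For $\chi$ dominant, $\langle\chi,\tilde c(z)\rangle$ is up to $O(1)$ the maximum of $\log_q|e(z)|$, where $e$ runs through a basis of the space of matrix coefficients of highest weight $\chi$ in $\cO(Z)\otimes_FF_1$. An element $\gamma\in\Gamma$ carries this space to the one for $\gamma\chi$. So $\langle\gamma\chi,\tilde c(z)\rangle=\langle\chi,\tilde c(z)\rangle+O(1)$.
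\end{proof}

\subsection{Sets of bounded height}

\begin{proposition}\label{prop:northcott}
Every $J(F)\times J'(F)$-orbit of period matrices contains a reduced one. A subset of $|\Sht_{\leq\mu}|$ has bounded height if and only if it is contained in a quasi-compact subset.
\end{proposition}

\begin{proof}
On an orbit, the entries of the matrices $V_\alpha(jzj')$ lie in a fixed finite-dimensional $F$-subspace of $K$. So the values of $h$ on the orbit lie in finitely many cosets of $\frac1N\Z$. They are bounded below by Lemma \ref{lem:cartan}, so there is a smallest one.

A quasi-compact subset is contained in the image of an affinoid perfectoid space, and the Gauss norm over that space bounds the Gauss norms at its points. So $h$ is bounded on it.

Conversely, let $V=\bigoplus V_\alpha$. Since $G$ is closed in $\mathrm{SL}(V)$, the scheme $Z$ is closed in $\Hom(V_{b'},V_b)$. For $m$ large, $z\mapsto t^mV(z)$ embeds $\Sht_{\leq\mu}$ into a power of the Banach-Colmez space $\mathcal{BC}(\cO(m))$. This is a closed immersion. Indeed, the equations of $Z$ are closed conditions because Banach-Colmez spaces are separated (\cite[\S~II.2]{FS}), and $\Gr_{\leq\mu}$ is closed in $\Gr_G$ (\cite[Proposition 19.2.3]{SW}). If $h(z)$ is bounded, then so are $c(z)$ and $\|V(z)\|$, by Lemma \ref{lem:cartan}. By Lemma \ref{lem:gauss}(2), $t^mV(z)$ then lies in the image of a fixed closed perfectoid polydisc. This image is quasi-compact, and so is its intersection with $|\Sht_{\leq\mu}|$.
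\end{proof}

\subsection{Reduced period matrices}

\begin{theorem}\label{thm:upper}
The distance from $c(z)$ to $\cC$ is bounded on the set of reduced period matrices.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lem:cartan}, there are $\alpha\notin I$ and reduced $z_n\in\Sht_{\leq\mu}(C_n)$ with $\langle\alpha,c(z_n)\rangle\to\infty$. Multiply $V_\alpha(z_n)$ and $V_\rho(z_n)$ by powers of $\pi$ to get matrices $u_n$ and $w_n$ with norms in $(q^{-1},1]$. Lemma \ref{lem:limit} gives non-zero limits $u$ and $w$ over some $C$.

Every weight of $\bigwedge^2V_\alpha$ is $\leq2N\omega_\alpha-a$ for some absolute simple root $a$ in the orbit $\alpha$. By Lemma \ref{lem:cartan},
\[
\log_q\|\textstyle\bigwedge^2u_n\|\leq-\langle\alpha,c(z_n)\rangle+O(1).
\]
So $u$ has rank one.

The pair $([u],[w])$ satisfies all the bihomogeneous equations satisfied by the image of $Z$ in the product of the two projective spaces. So it is a $K$-point of the closure of that image. Identify $Z$ with $G$ over $\bar K$. A point of the closure is the limit of a point of $G(\bar K(\!(s)\!))$. By the Cartan decomposition of this group, there are $g,g'\in G(\bar K)$ and a dominant cocharacter $\eta$ such that, up to scalars,
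\[
u=g\,p_\eta\,g'\ \text{ on }V_\alpha,\qquad w=g\,p_\eta\,g'\ \text{ on }V_\rho.
\]
Here $p_\eta$ is the projection onto the subspace of maximal $\eta$-weight. As $u$ has rank one, $\langle a,\eta\rangle>0$ for all $a\in\alpha$. We deduce:
\begin{itemize}
\item[$(*)$] the image of $u$ is a conjugate of the highest weight line, and the unipotent radical of its stabilizer fixes the image of $w$ pointwise.
\end{itemize}
The same holds for the transposes of $u$ and $w$.

Let $\cL\subset V_{\alpha,b}\otimes\cO_X$ be the line subbundle whose generic fiber is the image of $u$. Let $\cL'$ be the quotient of $V_{\alpha,b'}\otimes\cO_X$ by the kernel of $u$. Write $\deg\cL=-Nd$ and $\deg\cL'=Nd'$, so that $d,d'\geq0$. As $u$ induces a non-zero map $\cL'\to\cL(Nm_\alpha\infty)$, we have
\[
d+d'\leq m_\alpha.
\]
By $(*)$, $\cL$ comes from a reduction of $\E_b$ to $P_{\{\alpha\}}$. Hence $d\equiv\epsilon_\alpha$ modulo $\Z$. If $d$ and $d'$ were both positive, we would get $\epsilon_\alpha\leq d<m_\alpha$, contrary to $\alpha\notin I$.

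Suppose $d=0$. Then $\cL=\ell\otimes\cO_X$ for a line $\ell\subset V_{\alpha,b}$, and the stabilizer of $\ell$ is a proper parabolic subgroup $Q\subset J$ defined over $F$. Choose an $F$-rational cocharacter $\lambda$ of $J$ such that $\mathrm{Lie}\,Q$ is the sum of the non-negative weight spaces of $\lambda$. The fixed space of the unipotent radical of $Q$ in $V_{\rho,b}$ is the subspace of maximal $\lambda$-weight $e$. We have $e>0$, as $\rho$ is regular. By $(*)$, $\lambda(\pi)^kw=\pi^{ek}w$. So $\lim_{\mathcal U}\|\lambda(\pi)^kw_n\|\leq q^{-ek}$. By Lemma \ref{lem:cartan}, for each $k$ there is an $n$ with
\[
h(\lambda(\pi)^kz_n)\leq h(z_n)-ek/N+O(1),
\]
where the constant does not depend on $k$. For large $k$ this contradicts the fact that $z_n$ is reduced. If $d'=0$, apply the same argument to the transposes and to $J'$.
\end{proof}

\section{Parabolic reductions in general position}

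To show that every direction of $\cC$ occurs, we need parabolic reductions of $\E_b$ and $\E_{b'}$ of small degree which no $F$-rational cocharacter can contract. We construct them in this section.

\subsection{A factorization lemma}
The following form of the Birkhoff factorization is used both to deform reductions and to glue them.

\begin{lemma}\label{lem:birkhoff}
Let $H$ be a semisimple group over $F$ and $y\in X$ a closed point. Let $g\in H(B_y[a_1,\dots,a_r])$ with $g(0)=1$. For $a$ near $0$ in $F^r$ there are elements $\psi(a)\in H(\cO(X\setminus\{y\}))$ with
\[
\psi(0)=1,\qquad\psi(a)g(a)\in H(B_y^+).
\]
Moreover, in each representation of $H$, the entries of $\psi(a)$ are convergent power series in $a$ with coefficients in the Banach space $H^0(X,\cO(ky))$, for some $k$.
\end{lemma}

\begin{proof}
Embed $H$ in $\mathrm{SL}_n$. Let $\xi$ be a uniformizer at $y$, and choose $k$ such that the entries of $g^{\pm1}$ have poles of order $\leq k$. The quotients $B_y^+/\xi^i$ are Banach $F$-algebras. Consider the continuous map of Banach spaces
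\[
D_a:H^0(X,\cO(ky))^n\oplus(B_y^+/\xi^{2k})^n\longrightarrow(\xi^{-k}B_y^+/\xi^kB_y^+)^n,\qquad(s,w)\mapsto s-g(a)w.
\]
It is polynomial in $a$. Since $H^1(X,\cO)=0$, the map $D_0$ is surjective. It has a continuous linear section $\Sigma$, as $F$ is discretely valued. So every $v\in\ker D_0$ extends to the analytic family $v-\Sigma(D_a\Sigma)^{-1}D_av\in\ker D_a$.

Apply this to $v=(e_i,e_i)$, for the standard basis vectors $e_i$. We get an analytic family of matrices $s(a)$, regular outside $y$, with $s(0)=1$ and such that $g(a)^{-1}s(a)$ has entries in $B_y^+$. The determinant of $s(a)$ is regular on $X$, so it lies in $F$, and it is non-zero for small $a$. Therefore $s(a)$ is invertible on $X\setminus\{y\}$, and $g(a)^{-1}s(a)\in\mathrm{GL}_n(B_y^+)$.

It follows that $s(a)$ defines a morphism from $X$ to the affine variety $H\backslash\mathrm{GL}_n$. Such a morphism is an $F$-point, and this point depends analytically on $a$. The map $\mathrm{GL}_n\to H\backslash\mathrm{GL}_n$ is smooth, so the point has an analytic lift $\tau(a)\in\mathrm{GL}_n(F)$ with $\tau(0)=1$. Take $\psi(a)=\tau(a)s(a)^{-1}$.
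\end{proof}

\subsection{Reductions of prescribed degree}
Let $\cP$ be a reduction of an $H$-bundle to a parabolic subgroup $P$. Its \emph{tangent bundle} is $\cT_\cP=\cP\times^P(\mathrm{Lie}\,H/\mathrm{Lie}\,P)$. We call $\cP$ \emph{very free} if all slopes of $\cT_\cP$ are positive.

For a standard Levi subgroup $H\subset G$, let $\Delta_H\subset\Delta_0$ be its set of simple roots. For $\alpha\in\Delta_H$, let $\omega_\alpha^H$ be the analogue of $\omega_\alpha$ in the span of the roots of $H$. The next lemma does not assume that the slope vector is anti-dominant.

\begin{lemma}\label{lem:reduction}
Let $M\subset H$ be standard Levi subgroups of $G$, and $P\subset H$ the standard parabolic with Levi $M$. Let $\cM$ be a semistable $M$-bundle such that
\[
d_\alpha^H:=-\langle\omega_\alpha^H,c_1(\cM)\rangle>0\qquad\text{for all }\alpha\in\Delta_H\setminus\Delta_M.
\]
After enlarging $C$, the semistable $H$-bundle whose first Chern class is the image of $c_1(\cM)$ has a very free reduction to $P$ with Levi quotient $\cM$.
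\end{lemma}

\begin{proof}
We use induction on $|\Delta_H\setminus\Delta_M|$, the case $M=H$ being trivial. Put $r_\alpha^H=\langle\omega_\alpha^H,\rho^\vee\rangle>0$. Choose $\beta\in\Delta_H\setminus\Delta_M$ for which $\delta=d_\beta^H/r_\beta^H$ is minimal. Let $Q\subset H$ be the standard parabolic whose Levi $L$ has $\Delta_L=\Delta_H\setminus\{\beta\}$. Let $\E_L$ be the semistable $L$-bundle whose first Chern class is the image of $c_1(\cM)$.

Since $d_\beta^H>0$, the slope vector of $\E_L$ is negative on the roots of the unipotent radical of $Q$. Theorem \ref{thm:Vi}(1) gives a reduction $\mathcal Q$ with Levi quotient $\E_L$. It is very free, because $\cT_{\mathcal Q}$ is filtered by semistable bundles whose slopes are the values of that slope vector on the opposite roots.

For $\alpha\in\Delta_L\setminus\Delta_M$ we have $\omega_\alpha^L=\omega_\alpha^H-e\,\omega_\beta^H$ for some $e\in\Q$. Hence
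\[
d_\alpha^L=d_\alpha^H-e\,d_\beta^H\geq\delta(r_\alpha^H-e\,r_\beta^H)=\delta r_\alpha^L>0.
\]
By induction, $\E_L$ has a very free reduction to $P\cap L$ with Levi quotient $\cM$. Its preimage in $\mathcal Q$ is a reduction to $P$. The tangent bundle of the latter is an extension of the two tangent bundles, so it has positive slopes.
\end{proof}

\subsection{Non-degenerate reductions}
Let $\cP$ be a reduction of $\E_b$ to a standard parabolic $P=MU$. For $\beta\in\Delta_0$, it defines a subbundle
\[
\cL_\beta=\cP\times^PV_\beta^U\subset V_{\beta,b}\otimes\cO_X.
\]
We call $\cP$ \emph{non-degenerate} if, for every $\beta$, no non-zero $F$-linear form on $V_{\beta,b}$ vanishes on $\cL_\beta$.

\begin{proposition}\label{prop:generic}
Suppose that $\E_b$ has a very free reduction to $P$ with semistable Levi quotient $\cM$. Then it has a non-degenerate reduction to $P$ with Levi quotient $\cM$.
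\end{proposition}

\begin{proof}
Let $W_\beta\subset V_{\beta,b}^\vee$ be the annihilator of $\cL_\beta$. Among the very free reductions with Levi quotient $\cM$, choose $\cP$ with $\sum_\beta\dim W_\beta$ minimal. Put $\fj=\mathrm{Lie}\,J$, and let $\fu=\cP\times^P\mathrm{Lie}\,U\subset\fj\otimes\cO_X$.

Fix $\beta$ and $s\in W_\beta$. The map $\fj\otimes\cO_X\to\cL_\beta^\vee$, $\zeta\mapsto(s\circ\zeta)|_{\cL_\beta}$, factors through a map
\[
ds:\cT_\cP\longrightarrow\cL_\beta^\vee.
\]

\emph{Claim: $ds(H^0(X,\cT_\cP))$ is contained in the image of $V_{\beta,b}^\vee$.}

Take a section of $\cT_\cP$ and a closed point $y$. The kernel of $(\fj\otimes\cO_X)/\fu\to\cT_\cP$ is the adjoint bundle of $\cM$. It is semistable of slope $0$, so it has no $H^1$. Hence our section lifts to $(\fj\otimes\cO_X)/\fu$. Over the affine scheme $X\setminus\{y\}$, it lifts further to some $\zeta\in\fj\otimes\cO(X\setminus\{y\})$. By construction there is $\eta\in\fu\otimes B_y$ with $\zeta+\eta\in\fj\otimes B_y^+$.

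Apply Lemma \ref{lem:birkhoff} to $g(a)=\exp(a\eta)$, and write $\psi(a)=1+a\psi_1+O(a^2)$. Then $\psi_1+\eta$ is regular at $y$. So $\psi_1-\zeta$ is regular on $X$, that is, $\psi_1-\zeta\in\fj$.

Let $\cP_a$ be the reduction of $\E_b$ equal to $\psi(a)\cP$ on $X\setminus\{y\}$ and to $\psi(a)g(a)\cP$ over $B_y^+$. These agree over $B_y$, because $g(a)$ preserves $\cP$ there. As $g(a)$ acts trivially on the Levi quotient, $\cP_a$ has Levi quotient $\cM$.

We check that $\cP_a$ is very free for small $a$. The bundle $\cT_\cP$ is a quotient of $\fj\otimes\cO_X$, and its dual is $\fu$. So being very free means that $H^0(X,\fu)=0$, or equivalently that $\fj\to\fj_K/\fu_K$ is injective. For $\cP_a$, the corresponding map is $e\mapsto\mathrm{Ad}(\psi(a))^{-1}e$ modulo $\fu_K$. It is injective for small $a$, since $\fj$ is finite-dimensional.

Now consider the $F$-linear maps
\[
\Phi_a:V_{\beta,b}^\vee\longrightarrow\cL_{\beta,K}^\vee,\qquad s'\mapsto(s'\circ\psi(a))|_{\cL_\beta}.
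\]
The kernel of $\Phi_a$ is the space $W_\beta$ attached to $\cP_a$. For small $a$ and for each $\beta$, the rank of $\Phi_a$ is at least that of $\Phi_0$. By minimality the ranks are equal. Choose $s_1,\dots,s_l$ whose images form a basis of the image of $\Phi_0$. Then $\Phi_as_1,\dots,\Phi_as_l,a^{-1}\Phi_as$ are linearly dependent over $F$ for small $a\neq0$. So are their limits as $a\to0$. Thus $(s\circ\psi_1)|_{\cL_\beta}$ lies in the image of $\Phi_0$. As $s\circ(\psi_1-\zeta)\in V_{\beta,b}^\vee$, the Claim follows.

Suppose $ds\neq0$. For large $k$, the bundle $\cT_\cP\otimes\cO(-1/k)$ has positive slopes, so it is generated by global sections. Hence there is a map $\cO(1/k)\to\cT_\cP$ whose composite with $ds$ is non-zero. The kernel of the composite is a proper subbundle of a stable bundle of degree one. So its slopes are $\leq0$, and its $H^0$ is finite-dimensional over $F$. But $H^0(X,\cO(1/k))$ is infinite-dimensional. This contradicts the Claim.

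So $ds=0$, which implies $s\circ e\in W_\beta$ for all $e\in\fj$. Thus $W_\beta$ is a proper submodule of the irreducible $\fj$-module $V_{\beta,b}^\vee$, and $W_\beta=0$.
\end{proof}

Lemma \ref{lem:reduction} and Proposition \ref{prop:generic} apply equally to $\E_{b'}$ and the opposite Borel subgroup. The roles of $\omega_\beta$ and $V_\beta$ are then played by $-\omega_\beta$ and $V_\beta^\vee$.

\begin{corollary}\label{cor:boundary}
Let $S\subset I$. For a suitable $C$, there exist
\begin{itemize}
\item a modification $f:\cM'\dashrightarrow\cM$ of type $\mu$ between semistable $M_S$-bundles, with $\langle\omega_\alpha,c_1(\cM')\rangle>0$ for all $\alpha\in S$;
\item a non-degenerate reduction $\cP$ of $\E_b$ to $P_S$ with Levi quotient $\cM$;
\item a non-degenerate reduction $\cP'$ of $\E_{b'}$ to $P_S^-$ with Levi quotient $\cM'$.
\end{itemize}
\end{corollary}

\begin{proof}
Lift $c_1(\E_b)=-\kappa(b)$ to $\gamma\in\pi_1(M_S)_\Gamma$. After adding coroots, we may assume $\langle\omega_\alpha,\gamma\rangle=-\epsilon_\alpha$ for all $\alpha\in S$. Let $\cM$ be semistable with $c_1(\cM)=\gamma$, and let $f$ be given by Theorem \ref{thm:Vi}(2). Then $c_1(\cM')=\gamma+\mu^\sharp$ lifts $c_1(\E_{b'})$, and $\langle\omega_\alpha,c_1(\cM')\rangle=m_\alpha-\epsilon_\alpha>0$ for $\alpha\in S$. Apply Lemma \ref{lem:reduction} to $\cM$ and to $\cM'$, and then Proposition \ref{prop:generic}.
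\end{proof}

\section{Period matrices of large height}

We now smooth the data of Corollary \ref{cor:boundary} to period matrices. Take $S=I$, fix these data and the field $C$, and drop $I$ from the notation $P_I=M_IU_I$.

\subsection{The gluing construction}
Let $A_M$ be the maximal split torus in the center of $M$. The roots $\alpha\in I$ identify $A_M(F)$ with $(F^\times)^I$. We write $a\to0$ when all these coordinates tend to $0$. The torus $A_M$ acts on $\cM$ and $\cM'$, compatibly with $f$.

\begin{proposition}\label{prop:gluing}
For $a\in A_M(F)$ near $0$, there are period matrices $z_a$ of type $\mu$ such that for every $\beta\in\Delta_0$ the limit
\[
u_\beta=\lim_{a\to0}\ (N\omega_\beta)(a)\cdot V_\beta(z_a)
\]
exists for $\|\cdot\|$ and is non-zero. For $\alpha\in I$ we have $u_\alpha=v_\alpha\otimes v_\alpha'$, where each of $v_\alpha\in V_{\alpha,b}\otimes K$ and $v_\alpha'\in V_{\alpha,b'}^\vee\otimes K$ has coordinates linearly independent over $F$.
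\end{proposition}

\begin{proof}
Choose closed points $y,y'$ such that $y,y',\infty$ are distinct. Over an affine scheme, a $P$-bundle is induced from its Levi quotient. Splitting $\cP$ over $X\setminus\{y\}$ and over $B_y^+$, we get isomorphisms $\phi$ and $\phi_y$ from $\cM\times^MG$ to $\E_b$ over these two schemes. They satisfy
\[
\phi_y=\phi\,n,\qquad n\in(\cM\times^MU)(B_y).
\]
In the same way $\cP'$ gives isomorphisms $\phi'$ and $\phi'_{y'}$ from $\cM'\times^MG$ to $\E_{b'}$, over $X\setminus\{y'\}$ and over $B_{y'}^+$, with
\[
\phi'_{y'}=\phi'n',\qquad n'\in(\cM'\times^MU^-)(B_{y'}).
\]
Put
\[
z_a^0=\phi\,a^{-1}f\,\phi'^{-1}\in Z(K).
\]
This point has type $\mu$ at $\infty$ and is regular outside $\{y,y',\infty\}$. At $y$ and at $y'$ respectively, we have
\begin{align*}
z_a^0&=(\phi_y\,a^{-1}f\phi'^{-1})\,g'(a),& g'(a)&=\phi'f^{-1}(an^{-1}a^{-1})f\phi'^{-1}\in J'(B_y),\\
z_a^0&=g(a)\,(\phi\,a^{-1}f\phi_{y'}'^{-1}),& g(a)&=\phi\,a^{-1}(fn'f^{-1})a\,\phi^{-1}\in J(B_{y'}).
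\end{align*}
In each expression for $z_a^0$, the factor in parentheses is regular at the point in question.

Conjugation by $a$ on $\mathrm{Lie}\,U$, and by $a^{-1}$ on $\mathrm{Lie}\,U^-$, multiplies each weight space by a non-constant monomial in the coordinates of $a$. So $g$ and $g'$ are polynomial in these coordinates, with $g(0)=1$ and $g'(0)=1$. Apply Lemma \ref{lem:birkhoff} to $g$ and to $g'^{-1}$. We obtain $\psi(a)\in J(\cO(X\setminus\{y'\}))$ and $\psi'(a)\in J'(\cO(X\setminus\{y\}))$, both tending to $1$, such that $\psi(a)g(a)$ is regular at $y'$ and $g'(a)\psi'(a)$ is regular at $y$. Then
\[
z_a=\psi(a)\,z_a^0\,\psi'(a)
\]
lies in $Z(B_e)$ and has type $\mu$ at $\infty$.

As $a\to0$, the operator $(N\omega_\beta)(a)V_\beta(a^{-1})$ tends to the $M$-equivariant projection $p_\beta$ of $V_\beta$ onto $V_\beta^U$. Hence
\[
u_\beta=V_\beta(\phi)\,p_\beta\,V_\beta(f\phi'^{-1})\neq0.
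\]
For $\alpha\in I$, the space $V_\alpha^U$ is a line. The image of $u_\alpha$ is the generic fiber of the line bundle $\cL_\alpha$ attached to $\cP$. The image of its transpose is the corresponding line for $\cP'$. The last assertion now follows from non-degeneracy.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:lower}
Every point of $\cC$ lies within bounded distance of $c(z)$ for some reduced period matrix $z$ of type $\mu$.
\end{theorem}

\begin{proof}
It suffices to treat $\theta=\sum_{\alpha\in I}k_\alpha\omega_\alpha^\vee$ with integers $k_\alpha\geq k_0$, for a fixed large $k_0$. Put $a=\theta(\pi)$. Proposition \ref{prop:gluing} gives
\begin{equation}\label{eq:c}
c(z_a)=\theta+O(1).
\end{equation}
Let $\alpha\in I$. The linear map $g\mapsto gv_\alpha$ is injective on the finite-dimensional $F$-space $\mathrm{End}_F(V_{\alpha,b})$, so it is bounded below. The same holds for $v_\alpha'$. As $|\cdot|$ is multiplicative, there is $\delta_0>0$ with
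\[
\|gu_\alpha g'\|=\|gv_\alpha\|\,\|v_\alpha'g'\|\geq\delta_0\|g\|\,\|g'\|
\]
for all $g\in\mathrm{End}_F(V_{\alpha,b})$ and $g'\in\mathrm{End}_F(V_{\alpha,b'})$. This lower bound survives any perturbation of $u_\alpha$ of norm $<\delta_0$. So for $k_0$ large there is $\delta>0$, independent of $\theta$, such that
\begin{equation}\label{eq:stable}
\|gV_\alpha(z_a)g'\|\geq\delta\,\|g\|\,\|g'\|\,\|V_\alpha(z_a)\|\qquad\text{for all }\alpha\in I\text{ and all }g,g'.
\end{equation}

Let $z=jz_aj'$ be a reduced point in the orbit of $z_a$. The matrices of $j$ and $j'$ have determinant $1$, hence norm $\geq1$. By \eqref{eq:c} and \eqref{eq:stable}, $\langle\omega_\alpha,c(z)-\theta\rangle$ is bounded below for $\alpha\in I$. By Theorem \ref{thm:upper}, $c(z)=\theta'+O(1)$ with $\theta'\in\cC$. On the span of $\cC$, the weight $\rho$ agrees with $\rho-\rho_M=\sum_{\alpha\in I}n_\alpha\omega_\alpha$, where all $n_\alpha>0$. So the inequality $h(z)\leq h(z_a)$ shows that
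\[
\sum_{\alpha\in I}n_\alpha\langle\omega_\alpha,\theta'-\theta\rangle
\]
is bounded above. Each term is bounded below, so each term is bounded. The $\omega_\alpha$ with $\alpha\in I$ are coordinates on the span of $\cC$. Therefore $\theta'=\theta+O(1)$.
\end{proof}

\begin{corollary}\label{cor:quotient}
There is a $J_b(F)$-invariant map $\Theta:|\Gr^a_{\leq\mu}|\to\cC$ with the following properties.
\begin{enumerate}
\item A subset has bounded image if and only if it is contained in $J_b(F)\cdot\Omega$ for a quasi-compact subset $\Omega\subset|\Gr^a_{\leq\mu}|$.
\item The image of the admissible locus of the open cell $\Gr_\mu$ is at finite Hausdorff distance from $\cC$.
\end{enumerate}
\end{corollary}

\begin{proof}
Over each $J(F)$-orbit choose a reduced point $z$, and let $\Theta$ be the point of $\cC$ nearest to $c(z)$. By Theorem \ref{thm:upper}, $\Theta$ is bounded on a set exactly when the heights of these $z$ are. A quasi-compact subset of $|\Gr^a_{\leq\mu}|$ is contained in the image of a quasi-compact subset of $|\Sht_{\leq\mu}|$, since the period map is open and surjective. So (1) follows from Proposition \ref{prop:northcott}, and (2) from Theorem \ref{thm:lower}.
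\end{proof}

\subsection{Classical points}

\begin{proposition}\label{prop:classical}
If $\mu$ is minuscule, the period matrices in Theorem \ref{thm:lower} can be chosen over classical points of the flag variety.
\end{proposition}

\begin{proof}
The proof of Theorem \ref{thm:lower} uses only \eqref{eq:c} and \eqref{eq:stable}. Relax their constants, so that $z_a$ satisfies them strictly for $g,g'\neq0$. By homogeneity and the ultrametric inequality, \eqref{eq:stable} needs to be checked only for finitely many pairs $(g,g')$. The Gauss norm of an entry of $gV_\alpha(z)g'$ is a continuous function of $z\in|\Sht_{\leq\mu}|$. Indeed, on an affinoid perfectoid space it is, up to the factor $|t|^{-m}$, a uniform limit of finite maxima $\max_i|x_i|q^{-i}$. So both conditions hold on an open neighborhood of $z_a$. Its image in the flag variety is open and non-empty, so it contains a point defined over $\bar F$.
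\end{proof}

\section{Comparison with the weak Harder-Narasimhan stratification}

\subsection{The cone and the weakly admissible locus}
For $x\in\Gr_{\leq\mu}(C)$, let $\E_{b,x}\dashrightarrow\E_b$ be the associated modification. Let $\nu(x)\in X_*(A)_\Q^+$ be the Harder-Narasimhan vector of the bundle $\E_{b,x}$. Thus $x$ is admissible if and only if $\nu(x)=0$.

By \cite[\S~3.3]{CT}, the weak Harder-Narasimhan vector of $x$ is the maximum of the slope vectors of those reductions of $\E_{b,x}$ which come from reductions of $b$. Reductions of $b$ to $P_{\{\beta\}}$ correspond to the lines $\ell\subset V_{\beta,b}$ which are geometrically conjugate to the highest weight line. So $x$ is weakly admissible if and only if, for all $\beta$ and all such $\ell$, the line subbundle of $\E_{b,x}(V_\beta)$ with generic fiber $\ell\otimes K$ has degree $\leq0$.

\begin{theorem}\label{thm:wa}
A root $\alpha\in\Delta_0$ lies in $I$ if and only if $\langle\alpha,\nu(x)\rangle>0$ for some weakly admissible $x\in\Gr_{\leq\mu}$. In that case $x$ can be taken in $\Gr_\mu$.
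\end{theorem}

\begin{proof}
Let $x$ be weakly admissible with $\langle\alpha,\nu(x)\rangle>0$. The canonical reduction of $\E_{b,x}$ induces a reduction to $P_{\{\alpha\}}$. This gives a line subbundle of $\E_{b,x}(V_\alpha)$ of degree $N\langle\omega_\alpha,\nu(x)\rangle>0$. It is contained in $\cL(Nm_\alpha\infty)$, where $\cL\subset V_{\alpha,b}\otimes\cO_X$ is the line subbundle with the same generic fiber. Writing $\deg\cL=-Nd$, we get $0\leq d<m_\alpha$ and $d\equiv\epsilon_\alpha$ modulo $\Z$. Weak admissibility excludes $d=0$. So $\epsilon_\alpha\leq d<m_\alpha$, and $\alpha\in I$.

Conversely, let $\alpha\in I$. Apply Corollary \ref{cor:boundary} with $S=\{\alpha\}$, and write $P=P_S$ and $U=U_S$. Split $\cP$ over $\BpdR$ and modify it at $\infty$ by $f$. We get a $P$-bundle $\cP''$ with Levi quotient $\cM'$. It is a reduction of $\E_{b,x}$ for some $x\in\Gr_\mu(C)$. The bundle $\cM'$ is semistable, and its slope vector is a positive multiple of $\omega_\alpha^\vee$. So $\cP''$ is the canonical reduction, and $\langle\alpha,\nu(x)\rangle>0$.

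It remains to check that $x$ is weakly admissible. Let $\ell\subset V_{\beta,b}$ be any line. The coinvariants $(V_\beta)_U$ give a quotient $\mathcal V=\cP''\times^P(V_\beta)_U$ of $\E_{b,x}(V_\beta)$. It is semistable of slope $\langle Nw_0\omega_\beta,\nu(x)\rangle\leq0$, where $w_0$ is the longest element of the Weyl group. We have $V_\beta^\vee=V_{\beta^*}$ with $\beta^*=-w_0\beta$, and the dual of $\mathcal V$ has the same generic fiber as $\cL_{\beta^*}$. Since $\cP$ is non-degenerate, $\ell$ does not annihilate $\cL_{\beta^*}$. So the line subbundle of $\E_{b,x}(V_\beta)$ with generic fiber $\ell\otimes K$ maps non-trivially to $\mathcal V$. Its degree is therefore $\leq0$.
\end{proof}

\begin{remark}
Let $\mu$ be minuscule. By Theorem \ref{thm:wa}, the admissible and weakly admissible loci agree exactly when $I=\emptyset$, which is the criterion of \cite{CFS}. Together with Corollary \ref{cor:quotient}, this recovers \cite[Conjecture 7.2]{CFS}, proved in \cite{Mi} and \cite{Shr}.
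\end{remark}

\subsection{Examples}
In the following examples $G$ is split and $b'=1$, so $I=\{\alpha\mid m_\alpha>1\}$.

\begin{example}
Let $G=\mathrm{PGL}_n$ and $\mu=(1^d,0^{n-d})$. Up to scalars, $z$ is the period matrix of a $p$-divisible $\cO_F$-module of height $n$ and dimension $n-d$ with isoclinic reduction. Let $c_1\geq\dots\geq c_n$ be the logarithms of the Gauss norms of its elementary divisors. Here
\[
I=\{k\mid\min(k,d)\,(n-\max(k,d))>n\}.
\]
On reduced matrices, the gaps $c_k-c_{k+1}$ with $k\notin I$ are bounded. The gaps with $k\in I$ can be prescribed independently, up to bounded error. By Proposition \ref{prop:classical}, this is already so for modules defined over the integers of finite extensions of $\breve F$. For $n=5$ and $d=2$, the cone is a single ray.
\end{example}

\begin{example}
For $G=\mathrm{PGSp}_{2g}$ with the Siegel cocharacter, $m_k=k/2$. So $I=\{3,\dots,g\}$. For $E_6$ with $\mu=\omega_1^\vee$, the numbers $m_\alpha$ are $\frac43,1,\frac53,2,\frac43,\frac23$, and $\cC$ has dimension $4$. For $E_7$ with $\mu=\omega_7^\vee$, they are $1,\frac32,2,3,\frac52,2,\frac32$, and $\cC$ has dimension $6$.
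\end{example}

\end{document}
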